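\documentclass[11pt]{article}
\usepackage[letterpaper,textwidth=6.3in,textheight=9in,centering]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\allowdisplaybreaks[2]
\setlist{nosep,leftmargin=2em}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\EI}{\mathbb E_I}
\newcommand{\PI}{\mathbb P_I}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\title{Densities and far tails for arguments of Dirichlet \(L\)-functions}
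\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\vspace{-3em}
\begin{abstract}
We study \(X=\Ima\log L(1/2+it,\chi)\) on \([T,T+H]\), where \(H\le T\) and
\(\chi\) has modulus \(q\). Put \(Q=\sum_{p\le H,\,p\nmid q}1/p\) and
\(A=\log(qT)/\log H\). For bounded \(A\), the probability density of \(X\)
has order \(Q^{-1/2}e^{-v^2/Q}\) at every point \(v=O(Q)\). We also bound
it from above at all levels, and from below at levels up to
\(c\sqrt{\log H/\log\log H}\). The tail of either sign at \(V\) has Gaussian
order whenever \(A(V+\sqrt Q)=O(Q)\), and its logarithm is asymptotic to
\(-V^2/Q\) for \(Q\le V\le Q\log Q/(\pi A)\). For \(S(t)\) on \([T,2T]\),
each tail is at least \(\exp(-\pi^2V^2/\log\frac{\log T}{V^2\log V})\)
throughout \(\log\log T\le V\le c\sqrt{\log T/\log\log T}\), and the
constant \(\pi^2\) is best possible. These results strengthen a theorem of
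Hughes and, like it, rest on Alp\"oge's theorem on the zeros. The main tool
is a polynomial weight that can be controlled uniformly in the size of the
exponential tilt.
\end{abstract}

\section{Results, analytic input, and outline}\label{sec:intro}

Let \(\chi\) be a Dirichlet character to a modulus \(q\ge1\), so that
\(q=1\) gives \(\zeta\), and let \(I=[T,T+H]\) with \(H\le T\). Write
\[
 X(t)=\Ima\log L(\tfrac12+it,\chi),\qquad
 Q=\sum_{p\le H,\ p\nmid q}\frac1p,\qquad A=\frac{\log(qT)}{\log H}\ge1 .
\]
The logarithm is the one given by the Euler product, continued to the left
along horizontal lines. Ordinates of zeros are excluded throughout. The
symbols \(\PI\) and \(\EI\) refer to the uniform probability measure on
\(I\). We always assume that \(H\) is large and that \(A\le\log\log H\).
Implied constants, and the meaning of ``large'', depend only on parameters
that are declared fixed. For \(2\le\kappa\le\sqrt{\log H/\log\log H}\) put
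\[
 Q_\kappa=\sum_{\kappa^2<p\le H^{1/\kappa^2},\ p\nmid q}\frac1p .
\]
At most \(\log H\) prime factors of \(q\) exceed \(\log H\), so their
reciprocal sum is at most \(1\). Mertens' formula therefore gives
\begin{equation}\label{eq:Q}
 Q=\log\log H+O(\log\log\log H),\qquad
 0\le Q-Q_\kappa\le2\log\kappa+\log\log\kappa+O(1).
\end{equation}

Hughes \cite[Theorem~1.1]{Hughes} recently proved that
\begin{equation}\label{eq:order}
 \PI\{\pm X>V\}\asymp\frac{\sqrt Q}{V+\sqrt Q}\,e^{-V^2/Q}
\end{equation}
when \(H=T\), \(A\) is bounded and \(0\le V\le KQ\) with \(K\) fixed. We
replace the tail by the density, and we let \(V/Q\) grow. The law of \(X\)
under \(\PI\) has a density \(f\), which is given at every point by
\eqref{eq:density} below.

\begin{theorem}[Bounds for the density]\label{thm:density}\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item Fix \(\eps>0\). For all real \(v\) and \(k\),
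\[
 f(v)\ll A^2Q^{-1/2}\exp\bigl(k^2Q-2kv+e^{(\pi+\eps)A|k|}\bigr).
\]
\item There are absolute constants \(c,C>0\) such that, if
\(2A\le\kappa\le c\sqrt{\log H/\log\log H}\) and \(|v|\le\kappa Q_\kappa\),
then
\[
 f(v)\ge Q_\kappa^{-1/2}\exp\bigl(-v^2/Q_\kappa-C\kappa^2\bigr).
\]
\end{enumerate}
In particular, for fixed \(K\ge1\), if \(A\le K\) and \(|v|\le KQ\) then
\begin{equation}\label{eq:pointwise}
 f(v)\asymp Q^{-1/2}e^{-v^2/Q}.
\end{equation}
\end{theorem}

To obtain \eqref{eq:pointwise}, take \(k=v/Q\) and \(\kappa=2K\) and use
\eqref{eq:Q}. Thus every Borel subset of \([-KQ,KQ]\), however small, has
probability comparable to its Gaussian measure.

\begin{theorem}[Tails]\label{thm:tails}
Fix \(K\ge1\) and \(\eps>0\). The following hold for both signs.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The estimate \eqref{eq:order} holds whenever \(V\ge0\) and
\(A(V+\sqrt Q)\le KQ\).
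\item There is \(C=C(K,\eps)\) such that, for \(A\le K\) and
\(1\le k\le(\log H)^{1/4}\),
\[
 -Ck^2\log(2k)\le\log\PI\{\pm X>kQ\}+k^2Q+\tfrac12\log Q
 \le e^{(\pi+\eps)Ak}+C .
\]
\item As \(H\to\infty\), we have \(\log\PI\{\pm X>V\}\sim-V^2/Q\) uniformly
for \(Q\le V\le Q\log Q/(\pi A)\).
\end{enumerate}
\end{theorem}

Part (a) contains Hughes's theorem. It also covers short intervals, and for
\(H=T\) and \(V=O(\sqrt Q)\) it allows \(\log q\) to be of order
\(\log T\sqrt{\log\log T}\). By (b), the lower bound
\(\exp(-(1+o(1))V^2/Q)\) persists for \(Q\le V\le(\log H)^{o(1)}\). Some
correction to \eqref{eq:order} is unavoidable once \(V/Q\) is unbounded.

\begin{proposition}\label{prop:range}
Let \(H=T\). There is no function \(K(T)\to\infty\) such that
\eqref{eq:order} holds uniformly in \(0\le V\le K(T)Q\) for both \(q=1\)
and \(q=2\).
\end{proposition}

\begin{proof}
Let \(X\) and \(Q\) belong to \(q=1\). For \(q=2\) the argument is
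\(X+\arg(1-2^{-1/2-it})\ge X-\pi/4\), and \(Q\) becomes \(Q-\frac12\). If
\eqref{eq:order} holds for \(q=1\) at \(V+1\) and for \(q=2\) at \(V\), then
\(e^{-(V+1)^2/Q}\ll e^{-V^2/(Q-1/2)}\). This gives
\(V^2/(2Q^2)\le(2V+1)/Q+O(1)\), so \(V=O(Q)\).
\end{proof}

The next two corollaries are proved in Section~\ref{sec:deductions}.

\begin{corollary}[The zeta function]\label{cor:S}
Let \(S(t)=\pi^{-1}\Ima\log\zeta(\frac12+it)\), \(I=[T,2T]\) and
\(\ell=\log\log T\).
\begin{enumerate}[label=\textup{(\alph*)}]
\item Fix \(K\). For \(|v|\le K\ell\), the number of solutions of
\(S(t)=v\) in \(I\) has order \(T\log T\cdot\ell^{-1/2}e^{-\pi^2v^2/\ell}\).
\item There is \(c'>0\) such that, for \(\ell\le V\le c'\sqrt{\log T/\ell}\),
\[
 \PI\{\pm S>V\}\ge\exp\Bigl(-\pi^2V^2\Big/\log\frac{\log T}{V^2\log V}\Bigr).
\]
\item If \(V/(\ell\log\ell)\to\infty\), then
\(\PI\{\pm S>V\}\le V^{-(2-o(1))V}\).
\end{enumerate}
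\end{corollary}

The constant \(\pi^2\) in (b) cannot be lowered, as \eqref{eq:order} shows
at \(V=\ell\).

\begin{corollary}[Exponential moments of growing order]\label{cor:moments}
Fix \(K\) and \(\eps>0\), and let \(A\le K\). For all real \(k\),
\[
 \EI e^{2kX}\ll\exp\bigl(k^2Q+e^{(\pi+\eps)A|k|}\bigr).
\]
If \(2A\le|k|\le c\sqrt{\log H/\log\log H}\), then
\(\EI e^{2kX}\ge\exp(k^2Q_{|k|}-O(k^2))\).
\end{corollary}

\subsection{The analytic input}

We use the theorem of Alp\"oge \cite{Alpoge} that \(L(s,\chi)\ne0\) for
\(\Rea s>\frac12\); see \cite{Banks} for an exposition. Each result above
needs it only for the one function concerned. Appendix~\ref{app:input}
derives from it the two properties below, and the zeros are not used again.

First, on \([T/2,3T]\) the function \(X\) jumps upward by at least \(\pi\)
at each ordinate. Between ordinates it is smooth, with
\begin{equation}
 \tfrac14\log T\le-X'(t)\le\log(qT).\tag{SL}\label{eq:SL}
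\end{equation}
Second, there are absolute Lipschitz functions
\(w^\pm\colon[0,1]\to\mathbb C\) with \(w^\pm(0)=1\), and an absolute
constant \(C_0>0\), with the following property. Put
\[
 D^\pm_y(t)=\sum_{2\le n\le y}\frac{\Lambda(n)\chi(n)}{n^{1/2+it}\log n}\,
 w^\pm\Bigl(\frac{\log n}{\log y}\Bigr),\qquad P^\pm_y=\Ima D^\pm_y .
\]
Then for \(m\ge1\), \(y=H^{1/m}\) and \(t\in[T/2,3T]\),
\begin{equation}
 P^-_y(t)-\tfrac\pi2Am-C_0\le X(t)\le P^+_y(t)+\tfrac\pi2Am+C_0 .
 \tag{OS}\label{eq:OS}
\end{equation}

Let \(\cN(v)\) count the solutions of \(X(t)=v\) in \(I\). Changing
variables between consecutive ordinates, and using \eqref{eq:SL}, we get
\begin{equation}\label{eq:density}
 f(v)=\frac1H\sum_{t\in I,\ X(t)=v}\frac1{|X'(t)|},\qquad
 \frac{\cN(v)}{H\log(qT)}\le f(v)\le\frac{4\cN(v)}{H\log T}.
\end{equation}

\subsection{Outline of the proof}

By \eqref{eq:density} we have to count crossings of the level \(v\).
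Section~\ref{sec:weight} constructs a polynomial \(F\) whose square imitates
an exponential tilt of a prime sum \(Y\), restricted to a bounded window.
For a tilt of size \(\lambda\), a block of primes needs degree only of order
\(\lambda^2\). This is the source of the cutoff \(H^{1/\kappa^2}\).

In Section~\ref{sec:upper} we sort the points near a crossing by the
largest \(m\) for which a polynomial of length \(H^{1/m}\) is abnormally
large. This costs about \(m^{-m}\) in probability, and by \eqref{eq:OS} it
gains at most about \(e^{\pi A|k|m}\). In Section~\ref{sec:lower} we give the
last block of primes an additional tilt. Under the weight \(F^2\), that
block raises \(X(t)\) above \(v\). After a short shift \(h\) its phases have
turned, and \(X(t+h)\) lies below \(v\). Since \(X\) jumps only upward, it
takes the value \(v\) in between. This argument uses no upper bound for the
tail, so it applies at levels where no matching upper bound is known.

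\section{Comparison with earlier results}\label{sec:earlier}

In this section \(\ell=\log\log T\). Results first proved under RH are
quoted without that hypothesis, in view of \cite{Alpoge}.

\paragraph{Deviations up to the order of the variance.}
The closest work is \cite{Hughes}, which extended estimates of Inoue and Li
\cite{InoueLi} to \(V\asymp\ell\). Its Theorem~1.6 bounds the probability of
an interval of fixed width from above, and from below when the width is
large enough. Both bounds follow from \eqref{eq:pointwise}, which has no
condition on the width. For \(\log|\zeta|\), the order of the tail at
\(V\asymp\ell\) is due to Arguin, Bailey and Roberts \cite{ABR} and to
Arguin and Creighton \cite{AC}. Hagen and Heap \cite{HH} have proved the
Gaussian asymptotic for \(\log|\zeta|\) when \(V=o(\ell)\).

\paragraph{Lower bounds for far tails.}
Dobner \cite[Theorem~2]{Dobner} proved the inequality of
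Corollary~\ref{cor:S}(b) with an unspecified constant in place of \(\pi^2\).
He used the resonance method of Soundararajan \cite{SoundR}. For
\(\log|\zeta|\) and a fixed slope \(\kappa\), the lower bound of
\cite[Theorem~1.1]{AC} has a constant \(\gg(C\kappa^2\log\kappa)^{-\kappa^2}\).
Theorem~\ref{thm:density}(b) has the same dependence on \(\kappa\). It
holds pointwise, and for \(\kappa\) almost as large as \(\sqrt{\log T}\).

\paragraph{Upper bounds for far tails.}
The factor \(\exp(e^{O(k)})\) comes from Harper's refinement \cite{Harper}
of Soundararajan's moment bound \cite{SoundM}. Inoue
\cite[Corollary~1]{Inoue} obtained it for the exponential moments of the
argument of \(\zeta\), with \(k\) allowed to grow. For \(|\zeta|\), Tao
\cite{Tao} made it explicit as \(\exp(e^{18.63k})\). In
Theorem~\ref{thm:density}(a) the new features are the pointwise form, the
factor \(Q^{-1/2}\) and the coefficient \(\pi A\). For \(V\ge\ell\), the
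two-sided estimate of \cite[Theorem~2.3]{InoueLi} has an error
\(O(V^3/(\ell^2\log\ell))\) in the exponent. It determines the logarithm of
the tail asymptotically only for \(V=o(\ell\log\ell)\).

\paragraph{What is not proved.}
One would like the leading constant at a fixed slope, in analogy with
\cite[Conjecture~2]{Radziwill}, and matching bounds at all levels. We obtain
neither. Random matrix heuristics \cite{KS,FGH} suggest that the true size
is that of Theorem~\ref{thm:density}(b) with \(H^{1/\kappa}\) in place of
\(H^{1/\kappa^2}\). Beyond the range of Theorem~\ref{thm:tails}(c) our upper
bound is no longer Gaussian, and the two bounds move apart.

\paragraph{The method.}
Truncating exponentials block by block goes back to
\cite{Radziwill,Harper,RS}, and polynomial approximation of windows to
\cite{ABoR}. From \cite[Section~4]{Hughes} we take the idea of combining the
tilt and a band-limited window in one square, and of estimating the
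correction in \eqref{eq:OS} under that weight. For bounded tilts, an error
term localized like \eqref{eq:taylor} appears in \cite[Lemma~6]{HH}. The
inequality \eqref{eq:OS} is not new. It is the Beurling--Selberg argument of
\cite{GG,CCM}, and \cite[Appendix~A]{Hughes} proves it for all characters
with a larger constant. We include a proof because we need the constant
\(\pi/2\).

\section{One polynomial weight}\label{sec:weight}

\subsection{The independent model}

For \(p\nmid q\) let \(U_p\) be independent and uniform on the unit circle,
extend \(U_n\) completely multiplicatively, and write \(\E\) for
expectation. A function of the \(U_p\) becomes a function of \(t\) on
substituting \(U_p=\chi(p)p^{-it}\). A \emph{polynomial of height}
\((a,b)\) is a linear combination of the \(U_m\overline{U_n}\) with
\(m\le a\) and \(n\le b\). Heights multiply under products.

\begin{lemma}\label{lem:mv}
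If \(F\) has height \((a,b)\) and \(I'\) is an interval of length at least
\(H/2\), then
\[
 \frac1{|I'|}\int_{I'}|F|^2\,dt=\bigl(1+O(ab/H)\bigr)\,\E|F|^2 .
\]
\end{lemma}

\begin{proof}
Distinct frequencies \(\log(m/n)\) differ by at least \(1/(ab)\), and the
corresponding monomials are orthonormal in the model. Apply the mean value
theorem of Montgomery and Vaughan \cite[Corollary~2]{MV}.
\end{proof}

Call \(W\) \emph{additive} if it is a finite sum \(\sum_pW_p\), where
\(W_p\) is a real trigonometric polynomial in \(U_p\) of mean zero. Put
\(\|W\|^2=\sum_p\|W_p\|_\infty^2\). For additive \(B\), let \(\Pp_B\) have
density \(e^B/\E e^B\), and write \(\E_B\) for its expectation. The \(U_p\)
remain independent under \(\Pp_B\), and
\begin{equation}\label{eq:tilt}
 |\E_BW|\le\sum_p\|B_p\|_\infty\|W_p\|_\infty,\qquad
 \E_Be^W\le\exp\bigl(\E_BW+\tfrac12\|W\|^2\bigr).
\end{equation}
The first bound holds because the derivative of \(\E_{sB}W_p\) in \(s\) is
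a covariance of \(B_p\) and \(W_p\). The second is Hoeffding's lemma
\cite{Hoeffding}.

\subsection{Local bounds for the tilted sum}

Take \(y>1\), a set \(\cP\) of primes \(p\le y\) not dividing \(q\), a
number \(\lambda\ge1\), and real numbers \(b_j\) with \(|b_j|\le\lambda\)
for \(j\ge0\). Define
\begin{gather*}
 \cP_j=\Bigl\{p\in\cP:2^{-j-1}<\frac{\log p}{\log y}\le2^{-j}\Bigr\},\qquad
 Y_j=\sum_{p\in\cP_j}\frac{\Ima U_p}{\sqrt p},\qquad Y=\sum_jY_j,\\
 B=2\sum_jb_jY_j,\qquad \sigma=\sum_{p\in\cP,\ p>\lambda^2}\frac1p,\qquad
 M=\frac{\E e^B}{\sqrt{1+\sigma}} .
\end{gather*}
By Mertens' formula and \eqref{eq:tilt}, \(\|Y_j\|\ll1\) and
\(\E_BY_j\ll\lambda\). All implied constants in this section are absolute.

\begin{lemma}\label{lem:local}
For every additive \(W\) and real \(u\),
\begin{equation}\label{eq:local-upper}
 \E\,\frac{e^{B+W}}{1+(Y-u)^2}\ll M\exp\bigl(\E_BW+\|W\|^2\bigr).
\end{equation}
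There is an absolute \(R\ge2\) such that, if every prime in \(\cP\) exceeds
\(\lambda^2\), then
\begin{equation}\label{eq:local-lower}
 \Pp_B\{|Y-\E_BY|\le R\}\gg(1+\sigma)^{-1/2}.
\end{equation}
\end{lemma}

\begin{proof}
Under \(\Pp_{B+W}\), \(Y\) is a sum of independent variables bounded by
\(1\). Let \(s^2\) be its variance. By the Berry--Esseen theorem
\cite[XVI.5]{Feller}, its distribution function is within \(O(1/s)\) of the
Gaussian one with the same mean and variance. So every unit interval has
probability \(\ll1/(1+s)\), and the left side of \eqref{eq:local-upper} is
\(\ll\E e^{B+W}/(1+s)\).

If \(p\in\cP\), \(p>\lambda^2\) and \(\|W_p\|_\infty\le1\), the tilted
density of \(U_p\) is at least \(e^{-6}\). Such a prime contributes
\(\gg1/p\) to \(s^2\). At most \(\|W\|^2\) primes have
\(\|W_p\|_\infty>1\). Hence
\[
 1+\sigma\ll(1+s^2)(1+\|W\|^2)\le(1+s^2)e^{\|W\|^2},
\]
and \eqref{eq:local-upper} follows from \eqref{eq:tilt}.

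For \eqref{eq:local-lower} take \(W=0\), so that \(s^2\le\sigma\). If
\(s\le R/2\), Chebyshev's inequality gives probability at least \(3/4\).
Otherwise the Gaussian probability is \(\gg R/s\), and this dominates the
error \(O(1/s)\) when \(R\) is large.
\end{proof}

\subsection{Construction of the weight}

\begin{proposition}\label{prop:weight}
There is an absolute constant \(C_1\) with the following property. Let
\(u\) be real, let \(N_j\ge C_1\lambda^2+j\) be integers, and put
\[
 \cG=\bigl\{|Y_j|\le N_j/(50\lambda)\text{ for all }j\bigr\},\qquad
 \log N=\log y\sum_{j\ge0}2^{-j}N_j .
\]
There is a real-valued polynomial \(F\) of height \((N,N)\) such that:
\begin{enumerate}[label=\textup{(\alph*)}]
\item \(F^2\le4e^B\) on \(\cG\), and \(F^2\ge e^B/4\) on
\(\cG\cap\{|Y-u|\le1\}\).
\item \(\E[F^2(1+(Y-u)^2)]\ll M\), and for additive \(W\) and integers
\(r\ge1\),
\[
 \E\bigl[F^2(W-\E_BW)^{2r}\bigr]\ll M\bigl(4r\|W\|^2\bigr)^r .
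\]
\item If every prime in \(\cP\) exceeds \(\lambda^2\) and \(u=\E_BY\), then
\(\E F^2\gg M\).
\end{enumerate}
\end{proposition}

\begin{proof}
Let \(\phi(z)=(\sin(z/R)/(z/R))^2\). Then \(0\le\phi\le1\) on \(\mathbb R\)
and \(\phi\ge2/3\) on \([-R,R]\). Since
\(1+|x|\le(1+|x+z|)e^{|z|}\) and \(R\ge2\), we also have
\[
 |\phi(x+z)|\ll\frac{e^{3|z|}}{1+x^2}\qquad(x\in\mathbb R,\ z\in\mathbb C).
\]
Introduce a complex variable \(z_j\) for each nonempty block, and put
\[
 g(z)=\exp\Bigl(\sum_jb_jz_jY_j\Bigr)\,\phi\Bigl(\sum_jz_jY_j-u\Bigr),\qquad
 G=g(1,\dots,1)=e^{B/2}\phi(Y-u).
\]
Let \(F\) be the sum of the Taylor coefficients of \(g\) at the origin whose
degree in each \(z_j\) is less than \(N_j\). It is a real polynomial in the
\(Y_j\) with the same degree bounds, so it has height \((N,N)\).

For an entire function \(g_1\) of one variable, the sum of its first \(n\)
Taylor coefficients is
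\[
 g_1(1)-\frac1{2\pi i}\oint_{|z|=2}\frac{g_1(z)\,dz}{z^n(z-1)},
\]
and the last term is at most \(2^{1-n}\max_{|z|=2}|g_1|\) in modulus. Apply
this in each variable. Then \(F-G\) is a sum over the nonempty sets \(J\) of
variables that are integrated, the others being equal to \(1\). On the
contours \(|z_j-1|\le3\), so there
\[
 |g(z)|\ll\frac{e^{B/2}}{1+(Y-u)^2}\prod_{j\in J}e^{(3\lambda+9)|Y_j|}.
\]
Consequently, at every point,
\begin{equation}\label{eq:taylor}
 |F-G|\ll\frac{e^{B/2}\,\Theta}{1+(Y-u)^2},\qquad
 \Theta=\prod_j\bigl(1+2^{1-N_j}e^{12\lambda|Y_j|}\bigr)-1 .
\end{equation}
On \(\cG\) we have \(2^{1-N_j}e^{12\lambda|Y_j|}\le2e^{-0.4N_j}\), so
\(\Theta\ll e^{-0.4C_1}\). For large \(C_1\) this gives
\(|F-G|\le e^{B/2}/6\) on \(\cG\), which proves (a).

Next,
\[
 \Theta^2\le(1+\Theta)^2-1\le
 \prod_j\Bigl(1+6\cdot2^{-N_j}\bigl(e^{24\lambda Y_j}+e^{-24\lambda Y_j}\bigr)\Bigr)-1 .
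\]
Expand the product. Each term is \(e^{W'}\prod_{j\in J}(6\cdot2^{-N_j})\),
where \(J\) is nonempty and \(W'=24\lambda\sum_{j\in J}\pm Y_j\). Here
\(|\E_BW'|+2\|W'\|^2\le C\lambda^2|J|\) with \(C\) absolute. Apply
\eqref{eq:local-upper} to \(W+W'\), using
\(\|W+W'\|^2\le2\|W\|^2+2\|W'\|^2\), and sum the terms. For large \(C_1\),
\begin{equation}\label{eq:error}
\begin{split}
 \E\,\frac{e^{B+W}\Theta^2}{1+(Y-u)^2}
 &\ll Me^{\E_BW+2\|W\|^2}
 \Bigl(\prod_j\bigl(1+12\cdot2^{-N_j}e^{C\lambda^2}\bigr)-1\Bigr)\\
 &\ll2^{-C_1/2}Me^{\E_BW+2\|W\|^2}.
\end{split}
\end{equation}
By \eqref{eq:taylor}, \(F^2(1+(Y-u)^2)\ll e^B(1+\Theta^2)/(1+(Y-u)^2)\).
So \eqref{eq:local-upper} and \eqref{eq:error}, applied to \(sW\), give
\[
 \E\bigl[F^2(1+(Y-u)^2)e^{s(W-\E_BW)}\bigr]\ll Me^{2s^2\|W\|^2}
 \qquad(s\in\mathbb R).
\]
The case \(s=0\) is the first claim of (b). The second follows from
\(x^{2r}\le(2r/(es))^{2r}(e^{sx}+e^{-sx})\) with \(s=\sqrt r/\|W\|\).

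In the situation of (c), \eqref{eq:local-lower} gives \(\E G^2\gg M\). By
\eqref{eq:taylor} and \eqref{eq:error}, \(\E(F-G)^2\ll2^{-C_1/2}M\). This
proves (c) for large \(C_1\).
\end{proof}

\section{An upper bound at every level}\label{sec:upper}

Put \(\delta=1/\log(qT)\) and
\[
 E_v=\{t\in I:X(t-\delta)\le v+A+2,\ X(t+\delta)\ge v-A-2\}.
\]
By \eqref{eq:SL}, apart from finitely many points,
\begin{equation}\label{eq:near}
 E_v\supset\{t\in I:|X(t')-v|\le A\text{ for some }t'\text{ with }|t'-t|\le\delta\}.
\end{equation}

\begin{proposition}\label{prop:upper}
Fix \(\eps>0\). For all real \(v\) and \(k\),
\[
 \PI(E_v)\ll AQ^{-1/2}\exp\bigl(k^2Q-2kv+e^{(\pi+\eps)A|k|}\bigr).
\]
\end{proposition}

\begin{proof}
Choose \(0<\eta\le1/10\) with \((\pi+2\eta)/(1-5\eta)\le\pi+\eps\). Put
\[
 \lambda=1+|k|,\qquad a=(\pi+2\eta)A|k|,\qquad
 m_0=\lceil C_\eta\lambda^{1/\eta}\rceil ,
\]
where \(C_\eta\) is large in terms of \(\eta\) alone.

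\emph{Good scales.} For an integer \(m\ge1\) and \(y=H^{1/m}\), consider
the three polynomials
\[
 Z_m^0(t)=\sum_{\sqrt y<p\le y}\frac{\chi(p)}{p^{1/2+it}},\qquad
 Z_m^\pm(t)=D_y^\pm(t\pm\delta)-\sum_{p\le y}\frac{\chi(p)}{p^{1/2+it}} .
\]
They have height \((y,1)\). Let \(W\) be the real or imaginary part of one
of them. Since \(w^\pm(0)=1\) and \(\delta\le1/\log y\), we have
\(\|W_p\|_\infty\ll\log p/(\sqrt p\log y)+1/p\) for \(p\le y\). Hence
\begin{equation}\label{eq:small}
 \|W\|\ll1,\qquad\sum_p\|W_p\|_\infty/\sqrt p\ll1 .
\end{equation}
Call \(m\) \emph{good} at \(t\) if all three polynomials have modulus at
most \(m^{1-\eta}\). This is automatic when \(y<2\). Let \(m(t)\) be the
least \(m\ge m_0\) such that every integer \(\ge m\) is good. Fix
\(m\ge m_0\) and put \(E=E_v\cap\{m(t)=m\}\).

\emph{The weight.} We use Proposition~\ref{prop:weight} with
\(y=H^{1/m}\), with \(\cP\) the set of all primes \(p\le y\) not dividing
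\(q\), and with
\[
 b_j=k,\qquad N_j=\lceil50\lambda(2^jm)^{1-\eta}\rceil .
\]
Since \(m\ge C_\eta\lambda^{1/\eta}\), we have \(N_j\ge C_1\lambda^2+j\) and
\[
 \frac{\log N}{\log H}\le\frac{51\lambda m^{-\eta}}{1-2^{-\eta}}\le\frac\eta4 .
\]
Also \(Y_j=\Ima Z^0_{2^jm}\), so \(E\subset\cG\). The inequality
\(\E e^{2x\Ima U_p}\le e^{x^2}\) gives \(\E e^B\le e^{k^2Q}\). Mertens'
formula gives \(Q-\sigma\ll\log m\), whence \(Q\ll m(1+\sigma)\) and
\begin{equation}\label{eq:M}
 M\ll m\,Q^{-1/2}e^{k^2Q}.
\end{equation}

Apply \eqref{eq:OS} at \(t+\delta\) and at \(t-\delta\). On \(E\) it gives
\[
 |Y-v|\le\tfrac\pi2Am+m^{1-\eta}+A+2+C_0\le(\tfrac\pi2+\eta)Am .
\]
Cover this range by \(O(Am)\) intervals \([u-1,u+1]\), and let \(F\) be the
weight attached to one of them. By Proposition~\ref{prop:weight}(a), the
corresponding part \(E'\) of \(E\) satisfies
\begin{equation}\label{eq:cover}
 \mathbf 1_{E'}\le4e^{-2kv+am}F^2 .
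\end{equation}
If \(m=m_0\), we use only \(\EI F^2\ll M\), which follows from
Lemma~\ref{lem:mv} and Proposition~\ref{prop:weight}(b).

\emph{The cost of a bad scale.} If \(m>m_0\), then \(m-1\) is not good on
\(E\). So \(|Z|>(m-1)^{1-\eta}\) for one of the three polynomials \(Z\) of
index \(m-1\). Put \(r=\lfloor(1-\eta)(m-1)\rfloor\). Then \(Z^rF\) has
height \((H^{1-3\eta/4},H^{\eta/4})\). By \eqref{eq:tilt} and
\eqref{eq:small}, \(\E_BZ\ll\lambda\). Lemma~\ref{lem:mv} and
Proposition~\ref{prop:weight}(b), applied to \(\Rea Z\) and \(\Ima Z\), give
\[
 \EI|Z^rF|^2\ll M\bigl(C(r+\lambda^2)\bigr)^r\le M(2Cm)^r
\]
with \(C\) absolute. As \((1-\eta)(1-2\eta)>1-4\eta\) and \(m\ge C_\eta\),
\[
 \EI\bigl[F^2\mathbf 1_{\{|Z|>(m-1)^{1-\eta}\}}\bigr]
 \ll M\Bigl(\frac{2Cm}{(m-1)^{2-2\eta}}\Bigr)^r\le Mm^{-(1-4\eta)m}.
\]

\emph{Summation.} Combining these estimates with \eqref{eq:M} and
\eqref{eq:cover}, we obtain
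\[
 \PI(E_v)\ll AQ^{-1/2}e^{k^2Q-2kv}
 \Bigl(m_0^2e^{am_0}+\sum_{m>m_0}m^2e^{am}m^{-(1-4\eta)m}\Bigr).
\]
Since \(m_0\ll(1+a)^{1/\eta}\), the first term in parentheses is
\(\ll\exp(e^a)\). For the sum, calculus gives
\(am-(1-5\eta)m\log m\le e^{a/(1-5\eta)}\), and \(\sum_mm^{2-\eta m}\)
converges. Finally \(a/(1-5\eta)\le(\pi+\eps)A|k|\).
\end{proof}

\section{A lower bound by forcing a crossing}\label{sec:lower}

Put \(x=H^{1/8}\) and \(I'=[T,T+H/2]\). The next proposition concerns only
polynomials, and its constants do not depend on \(A\).

\begin{proposition}\label{prop:lower}
There are absolute constants \(C_2\ge8(4\pi+C_0)\) and \(c>0\) with the
following property. Let \(2\le\kappa\le c\sqrt{\log H/\log\log H}\) and
\(\mu=C_2\kappa\). Then \(Q_\kappa\ge1\), and there are a real function
\(Y\) and a shift \(0<h\le1\) with \(h\ll\kappa^2/\log H\) such that, for
every \(v\) with \(|v|\le\kappa Q_\kappa\), the set
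\[
 \cA_v=\bigl\{t\in I':|Y(t)-v|\le\mu,\ \
 P_x^-(t)\ge v+\tfrac\mu8,\ \ P_x^+(t+h)\le v-\tfrac\mu8\bigr\}
\]
satisfies
\(\PI(\cA_v)\ge Q_\kappa^{-1/2}\exp(-v^2/Q_\kappa-O(\kappa^2))\).
\end{proposition}

\begin{proof}
\emph{Parameters.} We choose a large constant \(C_3\ge C_1\), then a large
\(C_2\), and then a small \(c\). Put
\begin{gather*}
 \lambda=2\mu,\qquad N_0=\lceil C_3\lambda^2\rceil,\qquad N_j=(j+1)N_0,\qquad
 y=H^{1/(16N_0)},\qquad h=\frac\pi{\log y},\\
 \cP=\{p:\lambda^2<p\le y,\ p\nmid q\},\qquad
 \sigma_0=\sum_{p\in\cP_0}\frac1p ,
\end{gather*}
and let \(Y\) and \(\sigma\) be as in Section~\ref{sec:weight}. None of
these depends on \(v\). We have \(N=H^{1/4}\). Mertens' formula gives
\(0\le Q_\kappa-\sigma\ll_{C_2,C_3}1\). If \(c\) is small, then
\(\lambda^2\le\log H\) and \(y\) exceeds any prescribed power of \(\log H\).
The prime factors of \(q\) above \(\log H\) have reciprocal sum at most
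\(1\), and those above \(\sqrt y\) have reciprocal sum \(o(1)\). So we can
arrange that
\[
 \sigma\ge C_2,\qquad\sigma\ge Q_\kappa/2,\qquad\sqrt y\ge\lambda^3,\qquad
 0.6\le\sigma_0\le0.8 .
\]
Define \(k\) and the tilt by
\[
 k\sigma+\mu\sigma_0=v+\mu/4,\qquad b_0=k+\mu,\qquad b_j=k\quad(j\ge1).
\]
Then \(|k|\le(|v|+\mu)/\sigma\le3\kappa\), so \(|b_j|\le\lambda\). Thus
\(B=2kY+2\mu Y_0\). Write \(b(p)=b_j\) for \(p\in\cP_j\).

\emph{Tilted means.} In this step and the next, implied constants are
independent of \(C_2\). For \(p\in\cP\) we have \(|b(p)|\le\sqrt p\).
Symmetry and Taylor expansion give \(\E_B\Rea U_p=0\) and
\begin{equation}\label{eq:prime}
 \E_B\Ima U_p=\frac{b(p)}{\sqrt p}+O\Bigl(\frac{|b(p)|^3}{p^{3/2}}\Bigr),\qquad
 \log\E e^{B_p}=\frac{b(p)^2}p+O\Bigl(\frac{b(p)^4}{p^2}\Bigr).
\end{equation}
Note that
\(\sum_{p\in\cP}|b(p)|^3/p^2\ll|k|^3/\lambda^2+\lambda^3/\sqrt y\ll\kappa\).
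Primes outside \(\cP\) are not tilted. By \eqref{eq:tilt}, the terms of
\(P_x^\pm\) at higher prime powers have total tilted mean
\(\ll\lambda\sum_{p>\lambda^2}p^{-3/2}\ll1\). Replacing \(w^\pm\) by \(1\) at
the primes of \(\cP\) changes the tilted mean by
\(\ll\lambda\log y/\log x\ll1\). Put
\[
 W_1=P_x^-(t)-Y(t),\qquad W_2=P_x^+(t+h)-Y(t).
\]
These are additive, and the estimates just made give
\begin{equation}\label{eq:means}
\begin{gathered}
 u:=\E_BY=v+\mu/4+O(\kappa),\qquad\E_BW_1=O(\kappa),\\
 \E_BW_2=-\sum_{p\in\cP}\frac{b(p)(1-\cos(h\log p))}p+O(\kappa)
 \le-0.6\mu+O(\kappa).
\end{gathered}
\end{equation}
The last step uses \(\sum_{p\le y}(1-\cos(h\log p))/p\ll1\) for the part
of the tilt equal to \(k\). For the part equal to \(\mu\) it uses that
\(h\log p\in(\pi/2,\pi]\) on \(\cP_0\).

The primes of \(\cP\) contribute \(O(1)\) to \(\|W_i\|^2\). Those with
\(p\le\lambda^2\) or \(y<p\le x\) contribute \(O(\log N_0)\). So
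\(\|W_i\|^2\ll_{C_3}\log\mu\).

\emph{Concentration under the weight.} Let \(F\) be the polynomial of
Proposition~\ref{prop:weight} for this \(u\). Let \(\nu\) be the probability
measure on \(I'\) proportional to \(F^2\,dt\). The polynomials \(Y\),
\(Y_j\) and \(W_i\) have height \((x,x)\). Lemma~\ref{lem:mv} therefore
applies to their products with \(F\), with relative error \(O(H^{-1/4})\).
Parts (b) and (c) of Proposition~\ref{prop:weight} give
\(\int_{I'}F^2\,dt\gg HM\) and
\[
 \int(Y-u)^2\,d\nu\ll1,\qquad\int Y_j^2\,d\nu\ll\lambda^2,\qquad
 \int(W_i-\E_BW_i)^2\,d\nu\ll_{C_3}\log\mu .
\]
By Chebyshev's inequality,
\(\nu(\cG^c)\ll\sum_j\lambda^4/N_j^2\ll C_3^{-2}\). Choose \(C_3\) so that
\(\nu(\cG^c)\le1/4\). Then choose \(C_2\) so large that each \(O(\kappa)\)
in \eqref{eq:means} is at most \(\mu/50\), and that the set
\[
 \cA=I'\cap\cG\cap\bigl\{|Y-u|\le\mu/50,\ \ |W_i-\E_BW_i|\le\mu/50\ \ (i=1,2)\bigr\}
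\]
has \(\nu(\cA)\ge1/2\). On \(\cA\) we have
\[
 |Y-v-\mu/4|\le0.04\mu,\qquad Y+W_1\ge v+0.17\mu,\qquad Y+W_2\le v-0.27\mu .
\]
Hence \(\cA\subset\cA_v\).

\emph{Removing the weight.} The constants \(C_2\) and \(C_3\) are now
absolute. On \(\cA\) we have \(|Y_0|\le N_0/(50\lambda)\ll\kappa\) and
\(Y=v+O(\kappa)\). So \(F^2\le4e^B\le e^{2kv+O(\kappa^2)}\) there. By
\eqref{eq:prime}, \(\log\E e^B=k^2\sigma+O(\kappa^2)\). Since
\(\int_\cA F^2\,dt\gg HM\), it follows that
\[
 \PI(\cA)\ge(1+\sigma)^{-1/2}\exp\bigl(k^2\sigma-2kv-O(\kappa^2)\bigr).
\]
Finally \(k^2\sigma-2kv\ge-v^2/\sigma=-v^2/Q_\kappa+O(\kappa^2)\), and
\(1+\sigma\le2Q_\kappa\).
\end{proof}

\section{From crossings to densities, tails and moments}\label{sec:deductions}

\begin{proof}[Proof of Theorem~\ref{thm:density}]
(a) Between two solutions of \(X(t)=v\) there is a jump of at least \(\pi\).
By \eqref{eq:SL}, they are therefore at least \(\pi\delta\) apart. Their
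\(\delta\)-neighbourhoods in \(I\) are disjoint, have length at least
\(\delta\), and lie in \(E_v\) by \eqref{eq:near}. Thus
\(\delta\cN(v)\le H\PI(E_v)\), and \eqref{eq:density} gives
\(f(v)\le4A\,\PI(E_v)\). Apply Proposition~\ref{prop:upper}.

(b) Since \(\kappa\ge2A\), we have \(\mu/8>4\pi A+C_0\). So \eqref{eq:OS}
with \(m=8\) gives \(X(t)>v>X(t+h)\) for almost every \(t\in\cA_v\). Let
\(t^*\) be the infimum of the points after \(t\) at which \(X<v\). The left
limit of \(X\) at \(t^*\) is at least \(v\), and the right limit is at most
\(v\). All jumps are positive, so \(t^*\) is not an ordinate and
\(X(t^*)=v\). Also \(t^*\in(t,t+h)\subset I\). Hence
\(H\PI(\cA_v)\le h\cN(v)\), and \eqref{eq:density} gives
\[
 f(v)\ge\frac{\PI(\cA_v)}{h\log(qT)} .
\]
Here \(h\log(qT)\ll A\kappa^2\le\kappa^3\). Apply
Proposition~\ref{prop:lower}.
\end{proof}

We record two bounds for the tails, valid for \(V\ge0\). Sum
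Proposition~\ref{prop:upper}, with \(\pm k\) in place of \(k\), over
\(v=\pm(V+jA)\) for \(j\ge0\). By \eqref{eq:near}, for every \(k>0\),
\begin{equation}\label{eq:tail-upper}
 \PI\{\pm X>V\}\ll(A+k^{-1})\,Q^{-1/2}
 \exp\bigl(k^2Q-2kV+e^{(\pi+\eps)Ak}\bigr).
\end{equation}
If \(\kappa\) is as in Theorem~\ref{thm:density}(b) and
\(V+1\le\kappa Q_\kappa\), then integration over a unit interval gives
\begin{equation}\label{eq:tail-lower}
 \PI\{\pm X>V\}\ge Q_\kappa^{-1/2}\exp\bigl(-V^2/Q_\kappa-O(\kappa^2)\bigr).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:tails}]
(a) Put \(J=Q/(V+\sqrt Q)\), so that \(1\le A\le KJ\) and \(J\le\sqrt Q\).
Take \(k=1/J\) in \eqref{eq:tail-upper}. Then \(Ak\le K\) and
\(k^2Q-2kV=1-V^2/Q\), which gives the upper bound.

For the lower bound use Proposition~\ref{prop:lower} with \(\kappa=K+3\),
so that \(Q_\kappa=Q+O(1)\). Put
\[
 v_j=V+4\pi A+C_0+3\mu j\qquad(0\le j\le J).
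\]
Then \(v_j=V+O(J)\). Hence \(v_j\le\kappa Q_\kappa\) and
\(v_j^2/Q_\kappa=V^2/Q+O(1)\). The sets \(\cA_{v_j}\) are disjoint because
of the condition on \(Y\). Each has probability \(\gg Q^{-1/2}e^{-V^2/Q}\),
and \(X>V\) on each by \eqref{eq:OS}. There are at least \(J\) of them, which
proves the bound for the upper tail. For the lower tail use the translates
\(\cA_{-v_j}+h\), on which \(X<-V\).

(b) The upper bound is \eqref{eq:tail-upper} with \(V=kQ\). For the lower
bound take \(\kappa=\max(2A,4k)\). By \eqref{eq:Q}, \(Q_\kappa\ge Q/3\) and
\(Q-Q_\kappa\ll\log\kappa\). So \eqref{eq:tail-lower} applies, and gives
\begin{equation}\label{eq:far}
 \log\PI\{\pm X>kQ\}\ge-k^2Q-\tfrac12\log Q-O(\kappa^2\log\kappa).
\end{equation}
The implied constant is absolute, and this step did not use \(A\le K\).

(c) Here \(A\) and \(V/Q\) are at most \(\log Q\). The lower bound follows
from \eqref{eq:far}. For the upper bound let \(0<\eps<1\) and take
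\(k=(1-\eps)V/Q\) in \eqref{eq:tail-upper}. Then
\[
 k^2Q-2kV=-(1-\eps^2)V^2/Q,\qquad
 e^{(\pi+\eps)Ak}\le Q^{(1-\eps)(1+\eps/\pi)}=o(Q).
\]
Since \(V^2/Q\ge Q\) and \(\eps\) is arbitrary, (c) follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:S}]
Here \(X=\pi S\), \(A=1\) and \(Q=\ell+O(1)\). Part (a) follows from
\eqref{eq:pointwise} and \eqref{eq:density}.

For (b), put \(L=\log(\log T/(V^2\log V))\) and \(\kappa=4V/L\). We have
\(2\log(1/c')\le L\le\ell\le V\). So if \(c'\) is small, then \(L\) is large
and \(4\le\kappa\le V\le c\sqrt{\log T/\ell}\). Mertens' formula gives
\[
 Q_\kappa=L+2\log L+\log\frac{\log V}{\log\kappa}+O(1),\qquad
 1\le\frac{\log V}{\log\kappa}\le1+\log L .
\]
Thus \(L+\log L\le Q_\kappa\le2L\), and \(\kappa Q_\kappa\ge4V\ge\pi V+1\).
By \eqref{eq:tail-lower},
\[
 \log\PI\{\pm S>V\}\ge-\frac{\pi^2V^2}L
 +\frac{V^2}{L^2}\Bigl(\frac{\pi^2}2\log L-O(1)\Bigr)-\frac12\log(2L).
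\]
The last two terms have a positive sum, because \(V\ge L\) and \(L\) is
large.

For (c), apply \eqref{eq:tail-upper} at \(\pi V\) with
\(k=(\log V)/(\pi+\eps)\). The exponent is at most
\(Q\log^2V+V-2\pi(\pi+\eps)^{-1}V\log V\). The hypothesis gives
\(Q\log V=o(V)\), and \(\eps\) is arbitrary.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:moments}]
Use Theorem~\ref{thm:density}(a) with \(\eps/2\) in place of \(\eps\), and
with \(k\pm Q^{-1/2}\) in place of \(k\), the sign being that of \(v-kQ\).
This gives
\[
 e^{2kv}f(v)\ll Q^{-1/2}e^{-2|v-kQ|/\sqrt Q}
 \exp\bigl(k^2Q+e^{(\pi+\eps)A|k|}\bigr).
\]
Integrating over \(v\) proves the upper bound. For the lower bound take
\(\kappa=|k|\) in Theorem~\ref{thm:density}(b). Integrate over the \(v\) with
\(|v|\le\kappa Q_\kappa\) and \(|v-kQ_\kappa|\le\sqrt{Q_\kappa}\), where
\(2kv-v^2/Q_\kappa\ge k^2Q_\kappa-1\).
\end{proof}

\appendix
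\section{The slope and the one-sided inequality}\label{app:input}

By \cite{Alpoge}, \(\log L(s,\chi)\) is holomorphic in \(\Rea s>\frac12\),
except for a cut along \((\frac12,1]\) when \(\chi\) is principal. We use the
classical bounds \(X(u)\ll\log(q(|u|+2))\) and, for \(|u|\ge2\),
\(\int_{1/2}^{3/2}|\log L(\alpha+iu,\chi)|\,d\alpha\ll\log(q|u|)\).

\subsection{The slope}

Let \(\chi\) be induced by the primitive character \(\chi^\circ\) of
conductor \(d\). By the functional equation, the completed \(L\)-function of
\(\chi^\circ\) has constant argument modulo \(\pi\) on the critical line.
Stirling's formula then shows that, between ordinates,
\(\Ima\log L(\frac12+iu,\chi^\circ)\) has derivative
\(-\frac12\log(d(|u|+2))+O(1)\). At a zero of multiplicity \(n\) it jumps by
\(\pi n\). The only other jump is one of \(-2\pi\) at \(u=0\), when \(d=1\).

Each factor \(1-\chi^\circ(p)p^{-s}\) with \(p\mid q\) and \(p\nmid d\) adds
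a smooth function with derivative at most \(\log p/(\sqrt p-1)\) in modulus.
The sum of these bounds is at most \(\frac12\log(q/d)+O(1)\), since
\(\sqrt p-1\ge2\) for \(p\ge11\). Hence
\begin{equation}\label{eq:slope}
 -X'(u)\le\tfrac12\log(q(|u|+2))+O(1).
\end{equation}
Splitting the primes at \(\log q\) shows that the same sum is also
\(\ll1+\sqrt{\log q}\). This is \(o(\log T)\), because
\(\log q\le\log T\log\log T\). These two estimates prove \eqref{eq:SL}.

\subsection{The one-sided inequality}

Beurling's functions are
\[
 \psi^\pm(z)=\Bigl(\frac{\sin\pi z}\pi\Bigr)^2
 \Bigl(\sum_{n\ne0}\frac{\sgn n}{(z-n)^2}+\frac2z\pm\frac1{z^2}\Bigr).
\]
Put \(e^\pm=\psi^\pm-\sgn\) and \(g^\pm=\frac12(\psi^\pm)'\). We need the
following consequences of Vaaler's Lemma~5 and Theorem~6 in \cite{Vaaler}.
On the real line,
\[
 0\le\pm e^\pm(u)\le2\Bigl(\frac{\sin\pi u}{\pi u}\Bigr)^2,\qquad
 \int\pm e^\pm(u)\,du=1,\qquad g^\pm(u)\ll\frac1{1+u^2}.
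\]
The transform \(w^\pm(\xi)=\int g^\pm(u)e^{2\pi iu\xi}\,du\) vanishes for
\(\xi\ge1\), and
\[
 w^\pm(\xi)=\pi\xi(1-\xi)(\cot\pi\xi\mp i)+\xi\qquad(0<\xi<1).
\]
So \(w^\pm\) is Lipschitz on \([0,1]\), with \(w^\pm(0)=1\). As \(g^\pm\) is
entire of exponential type \(2\pi\), the Phragm\'en--Lindel\"of principle
gives \(g^\pm(z)\ll e^{2\pi|\Ima z|}/(1+(\Rea z)^2)\).

Let \(t\in[T/2,3T]\) not be an ordinate. Suppose first that
\(\log y\ge\frac12\), and put \(\Delta=(\log y)/(2\pi)\). In the integral
\[
 \Delta\int g^\pm(\Delta(t-u))\log L(\tfrac12+iu,\chi)\,du
\]
move the contour to \(\Ima u=-1\) and integrate the Dirichlet series term by
term. The result is \(D_y^\pm(t)\). The cut, if present, contributes
\(\ll\sqrt y/(\Delta t^2)\ll1\). Taking imaginary parts, we get
\[
 \Delta\int g^\pm(\Delta(t-u))X(u)\,du=P_y^\pm(t)+O(1).
\]
The function \(e^\pm\) has derivative \(2g^\pm\) away from the origin and a
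jump of \(-2\) there. Integration by parts therefore gives
\begin{equation}\label{eq:parts}
 \frac12\int e^\pm(\Delta(t-u))\,dX(u)=P_y^\pm(t)-X(t)+O(1).
\end{equation}
Multiply by \(\pm1\), which makes the integrand nonnegative. The jumps of
\(X\) at ordinates then contribute nonnegative amounts, and a jump at
\(u=0\) caused by the pole contributes \(O(1)\). By \eqref{eq:slope},
\(X'(u)\ge-\frac12\log(qT)-O(\log(2+|t-u|))\). Hence
\[
 \pm\bigl(P_y^\pm(t)-X(t)\bigr)\ge-\frac{\log(qT)}{4\Delta}-O(1)
 =-\frac\pi2\,\frac{\log(qT)}{\log y}-O(1).
\]
With \(y=H^{1/m}\) this is \eqref{eq:OS}. If \(\log y<\frac12\), the sums
\(P_y^\pm\) are empty, and \eqref{eq:OS} follows from the case
\(\log y=\frac12\).

\end{document}
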